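\documentclass[preprint,3p,times]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\set}[2]{\{#1 \colon #2\}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fin}{\mathsf{Fin}}
\newcommand{\lv}{\operatorname{lv}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\begin{frontmatter}

\title{$F_\sigma$ maximal cofinitary groups for meager ideals\\ and maximal almost disjoint families for generalized density ideals}
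\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the definability of maximal cofinitary groups and of maximal almost disjoint families when the finite sets are replaced by the members of an ideal $\mathcal{I}$.
We prove that every ideal with the Baire property admits an $F_\sigma$ maximal $\mathcal{I}$-cofinitary group.
We also prove that every analytic maximal almost disjoint family modulo a density ideal is countable, which answers a question of He, Luo and Zhang on the sets of asymptotic density zero.
We then show that this fails for generalized density ideals: modulo the sets of dimension zero, there is an uncountable Borel maximal almost disjoint family.
\end{abstract}

\begin{keyword}
ideals \sep maximal cofinitary groups \sep maximal almost disjoint families \sep density ideals \sep Ramsey property

\MSC[2020] 03E15 \sep 03E05 \sep 20B07
\end{keyword}
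\end{frontmatter}

\section{Introduction}

Three objects have served as test cases for the problem of replacing Zorn's lemma by an explicit construction: maximal almost disjoint (MAD) families of sets, maximal eventually different (MED) families of functions, and maximal cofinitary groups of permutations.
Mathias \cite{M1977} proved that an infinite MAD family is never analytic.
Horowitz and Shelah \cite{HS-MED,HS-MCG} found Borel examples of the other two.
The complexity was later lowered to closed for MED families \cite{S2018} and to $F_\sigma$ for groups \cite{MS}.

Each of these notions can be taken modulo an ideal $\CI$ on $\omega$, by requiring the relevant sets to lie in $\CI$ instead of being finite.
Closed $\CI$-MED families were constructed by He, Luo, Schrittesser and Zhang \cite{HLSZ} for $F_\sigma$ ideals and for the ideals $\fin^\alpha$, and by He, Zhou and Zhuang \cite{HZZ} for $\boldsymbol{\Sigma}^0_3$ ideals and weakly Farah ideals.
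Their proofs need a Borel choice of $\CI$-positive Ramsey witnesses, which is obtained separately for each class of ideals.
Here we treat the two remaining objects.
For groups, the Baire property of the ideal turns out to be enough.
For MAD families, the answer depends on the ideal even among the generalized density ideals.

\subsection*{Maximal \texorpdfstring{$\CI$}{I}-cofinitary groups}
Call a subgroup of $S_\infty$ \emph{$\CI$-cofinitary} if the set of fixed points of each of its nonidentity elements belongs to $\CI$.
It is a \emph{maximal $\CI$-cofinitary group} if no larger subgroup of $S_\infty$ is $\CI$-cofinitary.
The usual notions correspond to $\CI=\fin$.

\begin{mainthm}\label{mthm:group}
Every ideal $\CI$ with the Baire property admits an $F_\sigma$ maximal $\CI$-cofinitary group.
The group can be chosen to be cofinitary and freely generated by a closed set.
\end{mainthm}

This covers all analytic and all coanalytic ideals.
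For $\CI=\fin$ it is the boldface form of the theorem of Mejak and Schrittesser \cite{MS}.
We follow Horowitz and Shelah \cite{HS-MCG} in starting from finite actions of free groups and altering the generators on sparse sets; see also \cite{S2021,MS}.
The new ingredient is a supply of generators that move any infinite set onto an $\CI$-positive one.
Conjugation by them turns an infinite set of fixed points into a positive one, so positive Ramsey witnesses are never needed.
This step uses the group structure and does not produce $\CI$-MED families.
The group has to depend on the ideal: no analytic cofinitary group works for all $F_\sigma$ ideals at once (Proposition~\ref{prop:no-universal}).

\subsection*{Density ideals}
Bakke Haga, Schrittesser and T\"ornquist \cite{BST} extended Mathias's theorem to the ideals $\fin^\alpha$ and asked which Borel ideals admit definable MAD families.
He, Luo and Zhang \cite{HLZ} showed that the Ramsey property alone excludes infinite MAD families for $\fin^\alpha$, $\mathcal{ED}$ and $\mathcal{ED}_{\mathrm{fin}}$.
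The ideal $\CZ_0$ of sets of asymptotic density zero behaves differently, since it has countably infinite MAD families \cite{FS}.
He, Luo and Zhang asked whether it has an uncountable analytic one \cite[Section~7]{HLZ}.
The answer is no.

\begin{mainthm}\label{mthm:density}
Let $\CI$ be a density ideal, such as $\CZ_0$.
Then every analytic $\CI$-MAD family is countable.
In $\mathsf{ZF}+\mathsf{DC}$, if every subset of $[\omega]^\omega$ is Ramsey, then every $\CI$-MAD family is countable.
\end{mainthm}

The proof adapts the argument with consecutive pairs from \cite[Section~3]{HLZ}, which in turn simplifies \cite{ST}.
In that argument, an infinite set lies inside at most one member of the family.
We replace uniqueness by a bound on the number of members that can each take a fixed share of a measure.

\subsection*{Sets of dimension zero}
Theorem~\ref{mthm:density} breaks down when density is measured on a logarithmic scale.
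Let
\[
\CD=\set{A\subseteq\omega}{(\forall\epsilon>0)\ \abs{A\cap n}=O(n^\epsilon)}.
\]
Like $\CZ_0$, this is a tall analytic $P$-ideal, and it is a generalized density ideal.

\begin{mainthm}\label{mthm:dimension}
There is a Borel $\CD$-MAD family of size continuum.
\end{mainthm}

As in \cite{HS-MED}, the members of the family encode the sets that they are meant to catch.
The difficulty is that the code must now be written inside the given set, and must be readable from any positive part of it.
We obtain such codes from a finite coloring in which every polynomially large set contains polynomially large homogeneous sets of every color.
Theorems~\ref{mthm:density} and~\ref{mthm:dimension} stop short of the general characterization asked for in \cite{BST}, but they show that its dividing line passes through the generalized density ideals.

\subsection*{Organization}
Notation and background results are in Section~\ref{sec:prelim}.
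Theorems~\ref{mthm:group}, \ref{mthm:density} and~\ref{mthm:dimension} are proved in Sections~\ref{sec:group}, \ref{sec:density} and~\ref{sec:dimension}, which can be read independently.
Section~\ref{sec:applications} draws some consequences.

\section{Preliminaries}\label{sec:prelim}

We use \cite{K1995} as a reference for descriptive set theory, and identify subsets of $\omega$ with elements of $2^\omega$.

\subsection{Ideals}
All ideals are proper ideals on $\omega$ that contain the ideal $\fin$ of finite sets.
Sets outside $\CI$ are \emph{$\CI$-positive}.
An \emph{$\CI$-MAD family} is a family $\CA$ of $\CI$-positive sets whose pairwise intersections lie in $\CI$, such that every $\CI$-positive set has $\CI$-positive intersection with a member of $\CA$.

Let $(\Delta_n)_n$ be pairwise disjoint finite sets, and let $\mu_n$ be a finite submeasure concentrated on $\Delta_n$.
An ideal of the form $\set{A}{\lim_n\mu_n(A)=0}$ is a \emph{generalized density ideal}.
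It is a \emph{density ideal} if the $\mu_n$ are measures \cite{F2000}.
For $\Delta_n=[2^n,2^{n+1})$, the normalized counting measures give $\CZ_0$, and the submeasures $\frac1n\log_2(1+\abs{A\cap\Delta_n})$, $n\geq1$, give $\CD$.

\begin{theorem}[Jalali-Naini \cite{JN1976}, Talagrand \cite{T1980}]\label{thm:JNT}
An ideal $\CI$ has the Baire property if and only if it is meager, if and only if $\omega$ has a partition into nonempty finite intervals $(J_k)_k$ such that every union of infinitely many $J_k$ is $\CI$-positive.
\end{theorem}

\subsection{Descriptive set theory}
The image of a Borel set under an injective Borel map is Borel \cite[Section~15.A]{K1995}.
Every Borel subset of a Polish space is a continuous injective image of a closed subset of $\omega^\omega$ \cite[Theorem~13.7]{K1995}.
Applying the latter fact to the graph of a function gives the following.

\begin{lemma}\label{lem:closed-code}
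If $f\colon X\to Y$ is a Borel map between Polish spaces, then there are a closed set $C\subseteq\omega^\omega$ and a continuous bijection $\pi\colon C\to X$ such that $f\circ\pi$ is continuous.
\end{lemma}

A set $X\subseteq[\omega]^\omega$ is \emph{Ramsey} if there is an infinite $x$ such that $[x]^\omega$ is contained in $X$ or disjoint from $X$.
By Silver's theorem \cite[Theorem~29.8]{K1995}, this holds for analytic $X$, and $x$ can be found inside any given infinite set.

Ramsey's theorem for pairs and the sequential compactness of $(2^\omega)^k$ are proved by recursions in which each step tests whether some set is infinite.
Hence homogeneous sets and convergent subsequences can be chosen in a Borel way.
All other choices in our Borel constructions are made from fixed countable sets, and we take the first suitable object.

The group $S_\infty$ carries its Polish topology of pointwise convergence.
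If $(f_k)_k$ converges in $S_\infty$, then so does $(f_k^{-1})_k$, and therefore
\begin{equation}\label{eq:escape}
u_k\to\infty\quad\iff\quad f_k(u_k)\to\infty
\end{equation}
for every sequence $(u_k)_k$ in $\omega$.

\section{Maximal \texorpdfstring{$\CI$}{I}-cofinitary groups}\label{sec:group}

We derive Theorem~\ref{mthm:group} from a statement in which no ideal appears.

\begin{theorem}\label{thm:group}
Let $(J_k)_k$ be a partition of $\omega$ into nonempty finite sets.
There is an $F_\sigma$ cofinitary group $G$, freely generated by a closed set, such that:
\begin{enumerate}[label=\textup{(G\arabic*)},ref=G\arabic*]
\item\label{G1} every $h\in S_\infty$ agrees with some element of $G$ on an infinite set;
\item\label{G2} for every infinite $A\subseteq\omega$, some $g\in G$ satisfies $g[J_k]\subseteq A$ for infinitely many $k$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{mthm:group} from Theorem~\ref{thm:group}]
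Take $(J_k)_k$ from Theorem~\ref{thm:JNT} and $G$ from Theorem~\ref{thm:group}.
Since $G$ is cofinitary, it is $\CI$-cofinitary.
Let $h\in S_\infty\setminus G$.
By \eqref{G1}, there is $f\in G$ such that the set $A$ of fixed points of $f^{-1}h$ is infinite.
Take $g$ for $A$ as in \eqref{G2}.
The permutation $g^{-1}f^{-1}hg$ is not the identity, and it fixes infinitely many $J_k$ pointwise.
Hence $\langle G,h\rangle$ is not $\CI$-cofinitary.
\end{proof}

For the rest of this section, fix the partition $(J_k)_k$.

\subsection{The base action}
For $n\leq\omega$, let $\FF_n$ be the free group on the set $2^n$, and write $\abs{w}$ for reduced word length.
Restricting letters gives homomorphisms $w\mapsto w\res n$ from $\FF_{n'}$ to $\FF_n$ for $n\leq n'\leq\omega$.
For finite $n$, let $W_n=\set{w\in\FF_n}{\abs{w}\leq n}$.

Choose finite sets $I_n$ and actions of $\FF_n$ on $I_n$ such that:
\begin{enumerate}[label=\textup{(B\arabic*)},ref=B\arabic*]
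\item\label{B1} no $w\in\FF_n$ with $0<\abs{w}\leq2n$ has a fixed point in $I_n$;
\item\label{B2} $\abs{I_n}>3+n\abs{W_n}+\sum_{k<n}\abs{I_k}$.
\end{enumerate}
This is possible because free groups are residually finite: take enough copies of the regular action of a suitable finite quotient of $\FF_n$.

Enumerate $\bigcup_kJ_{2k}$ as $(e_n)_n$.
Its complement is infinite, so we may assume that the sets $I_n$ partition $\omega$ and that $e_n\in I_n$.
The \emph{level} $\lv(u)$ of a point $u$ is the $n$ with $u\in I_n$.
Reindex the sets $J_{2k}$ as $(J_s)_{s\in2^{<\omega}}$, and put
\[
K_s=\set{n}{e_n\in J_s},
\qquad
D_x=\bigcup_iK_{x\res i}\quad(x\in2^\omega).
\]
The sets $K_s$ are finite, nonempty and pairwise disjoint.
For $v\in\FF_\omega$, let $b_v\in S_\infty$ act on each $I_n$ as $v\res n$.
The map $x\mapsto b_x$ is continuous on $2^\omega$.

\subsection{Altering the generators}
A \emph{move} is a pair $(m,t)$ of distinct points with $\lv(m)\leq\lv(t)$.
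Its \emph{source} is $\lv(m)$.
It is \emph{vertical} if $\lv(m)<\lv(t)$, and \emph{horizontal} otherwise.
A \emph{plan} for $x\in2^\omega$ is a set $P$ of pairwise disjoint moves such that:
\begin{enumerate}[label=\textup{(P\arabic*)},ref=P\arabic*]
\item\label{P1} the sources of the moves are distinct elements of $D_x$;
\item\label{P2} each $I_n$ contains at most four points that occur in moves;
\item\label{P3} for each $v\in\FF_\omega$, only finitely many $(m,t)\in P$ satisfy $t=b_v(m)$.
\end{enumerate}
Vertical moves never affect \eqref{P3}, since $b_v$ preserves levels.
Let $\tau_P$ be the permutation that exchanges $m$ and $t$ for each $(m,t)\in P$ and fixes all other points.

Throughout this subsection, $P_x$ is an arbitrary plan for $x$, for each $x\in2^\omega$.
Put
\[
\tau_x=\tau_{P_x},\qquad g_x=b_x\tau_x,
\]
and extend $x\mapsto g_x$ to a homomorphism $v\mapsto g_v$ on $\FF_\omega$.

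Consider the graph on $\omega$ that has an edge labelled $x$ from $u$ to $g_x(u)$, for all $x$ and $u$.
The \emph{base graph} is defined in the same way from the $b_x$.
Paths may traverse edges in either direction.
A path is \emph{reduced} if the word that it spells is reduced.

An edge labelled $x$ is \emph{old} if its tail is fixed by $\tau_x$.
Old edges are edges of the base graph.
A move $(m,t)\in P_x$ removes the base edges $m\to b_x(m)$ and $t\to b_x(t)$, and creates the two \emph{new} edges
\[
m\to b_x(t),\qquad t\to b_x(m).
\]
Each of these has an \emph{$m$-end}, located at $m$ or $b_x(m)$, and a \emph{$t$-end}, located at $t$ or $b_x(t)$.

\begin{lemma}\label{lem:close}
For $v\in\FF_\omega$, the permutations $g_v$ and $b_v$ differ at no more than $4\abs{v}$ points of each $I_n$.
\end{lemma}

\begin{proof}
For $u\in I_n$, follow the path from $u$ in the base graph that spells $v$.
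For each $j\leq\abs{v}$, the tail of its $j$th edge depends injectively on $u$.
By \eqref{P2}, this edge has been removed for at most four values of $u$.
If no edge of the path has been removed, then $g_v(u)=b_v(u)$.
\end{proof}

For $p\in\omega$ and $L\geq1$, fix an integer $N(p,L)\geq\max\{p,L\}$ that exceeds every element of $\bigcup_{\abs{s}<p}K_s$.
Let $X\subseteq2^\omega$ be a finite set whose elements have distinct restrictions to $p$.
An \emph{$X$-path} is a path with all labels in $X$.
By \eqref{P1} and \eqref{B1}, the following hold for every $n\geq N(p,L)$:
\begin{enumerate}[label=\textup{(S\arabic*)},ref=S\arabic*]
\item\label{S1} the plans $P_x$, $x\in X$, together contain at most one move with source $n$;
\item\label{S2} the base graph has no nonempty reduced closed $X$-path of length at most $L$ in $I_n$.
\end{enumerate}

\begin{lemma}\label{lem:valley}
Let $\gamma$ be a reduced $X$-path all of whose points have level at least $N(p,L)$.
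\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $\gamma$ traverses a new edge of a move $(m,t)$, then fewer than $L$ old edges, and then again a new edge of the same move.
Then the old edges form a path between an $m$-end and a $t$-end.
\item If $\gamma$ has length at most $L$, then one of its endpoints lies on the lowest level that $\gamma$ visits.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let the move belong to $P_x$, and let $\delta$ be the path of old edges.
Suppose that $\gamma$ arrives at an $m$-end and, after $\delta$, leaves from an $m$-end.
If the two new edges are the same, then $\delta$ is closed, and it is nonempty because $\gamma$ is reduced.
If they are different, then $\delta$ joins $m$ and $b_x(m)$.
It does not use the removed edge between these points, so adding that edge gives a nonempty reduced closed path in the base graph.
Both cases contradict \eqref{S2}.
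The argument for two $t$-ends is the same.

(b) Let $n$ be the lowest level visited, and suppose that both endpoints are higher.
Then $\gamma$ enters $I_n$ from above, stays in $I_n$ for fewer than $L$ steps, and leaves upward.
The edges by which it enters and leaves belong to vertical moves with source $n$.
By \eqref{S1} they belong to the same move $(m,t)$, and there is no horizontal move with source $n$.
The steps inside $I_n$ are therefore old edges, and they join two $m$-ends.
This contradicts (a).
\end{proof}

\begin{lemma}\label{lem:cofinitary}
If $v\in\FF_\omega$ is nontrivial, then $g_v$ has finitely many fixed points.
\end{lemma}

\begin{proof}
After conjugating, we may assume that $v$ is cyclically reduced.
Let $L=\abs{v}$, let $X$ be the set of letters of $v$, and choose $p$ so that their restrictions to $p$ are distinct.
Each fixed point of $g_v$ gives a closed path spelling $v$.
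Only finitely many of these paths meet the levels below $N(p,L)$.
Let $\gamma$ be one of the others.

Every cyclic shift of $\gamma$ is reduced, so Lemma~\ref{lem:valley}(b) shows that $\gamma$ stays in a single $I_n$.
By \eqref{S2}, it uses a new edge.
By \eqref{S1}, all its new edges come from one horizontal move $(m,t)\in P_x$, where $x\in X$.
Now traverse $\gamma$ twice, and apply Lemma~\ref{lem:valley}(a) to two consecutive traversals of new edges.
We obtain an $X$-path in the base graph, of length less than $L$, between $\{m,b_x(m)\}$ and $\{t,b_x(t)\}$.
Hence $t=b_{v'}(m)$ for a word $v'$ in $X$ of length at most $L+1$.
There are finitely many such words, so \eqref{P3} leaves only finitely many possibilities for the move, and hence for $n$.
\end{proof}

\subsection{Choosing the plans}
Fix a Borel surjection from $2^\omega$ onto the disjoint union of $[\omega]^\omega$ and $S_\infty$, and call its value at $x$ the \emph{task} of $x$.
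We first define a plan $Q_x$ for $x$ that has at most two points in each $I_n$ and has all its sources in
\[
D'_x=\bigcup_iK_{x\res2i}.
\]

\medskip
\noindent\textbf{Case 1:} The task of $x$ is an infinite set $A$.

Repeat the following step infinitely often.
Choose $s=x\res2i$ such that $\min K_s$ exceeds all levels used so far.
For $n\in K_s$, choose points $t_n\in b_x^{-1}[A]$ on distinct levels above $\max K_s$, and put the moves $(e_n,t_n)$ into $Q_x$.
All these moves are vertical, so $Q_x$ is a plan.
For every plan $P_x\supseteq Q_x$ we have $g_x(e_n)=b_x(t_n)\in A$, and hence
\begin{equation}\label{eq:task-set}
g_x[J_s]\subseteq A\quad\text{for infinitely many }s.
\end{equation}

\medskip
\noindent\textbf{Case 2:} The task of $x$ is a permutation $h$.

Put $h'=b_x^{-1}h$.
Call $m\in I_n$ \emph{free} if $\lv(h'(m))\geq n$ and $h'(m)\notin W_n\cdot m$.
There are three subcases.

\begin{enumerate}[label=\textup{(\roman*)}]
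\item The set $Z$ of those $n\in D'_x$ for which $I_n$ contains a free point is infinite.
For $n\in Z$, let $m_n\in I_n$ be free.
\end{enumerate}
Suppose that (i) fails.
At most $\sum_{k<n}\abs{I_k}$ points of $I_n$ are sent to lower levels by $h'$.
By \eqref{B2}, for all but finitely many $n\in D'_x$ there is therefore a word $w_n\in W_n$ that agrees with $h'$ at more than $n$ points of $I_n$.
Let $m_n$ be one of these points.
Call $n<n'$ \emph{coherent} if $w_{n'}\res n=w_n$ and $\abs{w_{n'}}=\abs{w_n}$.
Ramsey's theorem gives an infinite set $Z\subseteq D'_x$ for which one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)},start=2]
\item No pair from $Z$ is coherent.
\item Every pair from $Z$ is coherent.
\end{enumerate}

In subcases (i) and (ii), for each $v\in\FF_\omega$,
\begin{equation}\label{eq:safe}
h'(m_n)=b_v(m_n)\quad\text{for only finitely many }n\in Z.
\end{equation}
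In (i), this holds because $v\res n\in W_n$ for $n\geq\abs{v}$.
In (ii), equality for some $n\geq\abs{v}$ forces $w_n=v\res n$, by \eqref{B1}.
Since $\abs{v\res n}=\abs{v}$ for large $n$, two large values of $n$ with equality would be coherent.

Taking $v=1$ in \eqref{eq:safe}, we can thin out $Z$ so that $h'(m_n)\neq m_n$ for all $n\in Z$, and so that $\lv(h'(m_n))<n'$ whenever $n<n'$ are in $Z$.
Then
\[
Q_x=\set{(m_n,h'(m_n))}{n\in Z}
\]
is a plan.
For every plan $P_x\supseteq Q_x$ and every $n\in Z$, we have $g_x(m_n)=h(m_n)$.

In subcase (iii), put $Q_x=\varnothing$.
Restricting $w_{n'}$ to $w_n$ causes no cancellation, so the letters of these words extend one another.
Thus there is $v\in\FF_\omega$ with $v\res n=w_n$ for all $n\in Z$.
For these $n$, the permutation $h$ agrees with $b_{xv}$ at more than $n$ points of $I_n$.
By Lemma~\ref{lem:close}, it agrees with $g_{xv}$ on an infinite set, however the plans are chosen.

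\medskip
The map $x\mapsto\tau_{Q_x}$ is Borel.
To bring the complexity down to $F_\sigma$, we add moves that record a code for it.
Take $C$ and $\pi\colon C\to2^\omega$ for this map from Lemma~\ref{lem:closed-code}, and write $z_x=\pi^{-1}(x)$.
For $i\in\omega$, define
\[
d_i(x)=\min K_{x\res(2i+1)},\qquad
l_i(x)=1+\max\{d_i(x),z_x(i),l_{i-1}(x)\},
\]
where $l_{-1}(x)=0$.
Obtain $P_x$ from $Q_x$ by adding one vertical move $(m,t)$ for each $i$.
Here $m$ is the least fixed point of $\tau_{Q_x}$ on level $d_i(x)$, and $t$ is its greatest fixed point on level $l_i(x)$.

Each level contains at least two fixed points of $\tau_{Q_x}$.
The numbers $d_i(x)$ are distinct elements of $D_x\setminus D'_x$, and the numbers $l_i(x)$ are strictly increasing.
Hence $P_x$ is a plan.
Each value of $\tau_x$ is determined by finite parts of $x$, $z_x$ and $\tau_{Q_x}$, so $z\mapsto g_{\pi(z)}$ is continuous on $C$.

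\begin{lemma}\label{lem:proper}
Suppose that $x^k\to x$ in $2^\omega$.
Along some subsequence, either $g_{x^k}\to g_x$, or there is $u\in\omega$ with $\tau_{x^k}(u)\to\infty$.
\end{lemma}

\begin{proof}
We may assume that $(\tau_{x^k}(u))_k$ is bounded for every $u$.
For each $i$ we have $d_i(x^k)=d_i(x)$ for large $k$, and $\tau_{x^k}$ sends a point of this level to level $l_i(x^k)>z_{x^k}(i)$.
Hence $(z_{x^k}(i))_k$ is bounded.
Some subsequence of $(z_{x^k})_k$ therefore converges to a point $z\in C$.
By continuity, $\pi(z)=x$ and $g_{x^k}\to g_x$ along this subsequence.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Let $G=\set{g_v}{v\in\FF_\omega}$, with the plans just chosen.
By Lemma~\ref{lem:cofinitary}, $G$ is cofinitary and is freely generated by the $g_x$.
Case~2 gives \eqref{G1}, and \eqref{eq:task-set} gives \eqref{G2}.

To see that the set of generators is closed, suppose that $g_{x^k}\to f$ in $S_\infty$.
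We may assume that $x^k\to x$.
Then $\tau_{x^k}=b_{x^k}^{-1}g_{x^k}$ converges, so Lemma~\ref{lem:proper} gives $f=g_x$.

It remains to show that $G$ is $F_\sigma$.
Let $w$ be a reduced word of length $L\geq1$ in the variables $\xi_1,\dots,\xi_r$, and let $p,M\in\omega$.
Let $Y(w,p,M)$ consist of the permutations $w(g_{x_1},\dots,g_{x_r})$ such that:
\begin{itemize}
\item the restrictions $x_i\res p$ are distinct;
\item every $\{x_1,\dots,x_r\}$-path of length at most $L$ that meets a level below $N(p,L)$ stays below level $M$.
\end{itemize}
These countably many sets cover $G\setminus\{1\}$.
It suffices to show that the closure of each of them is contained in $G$.

Suppose that $f_k=w(g_{x_1^k},\dots,g_{x_r^k})$ are such permutations and that $f_k\to f$ in $S_\infty$.
Pass to a subsequence so that $x_i^k\to x_i$ for each $i$, and so that each $(x_i^k)_k$ satisfies one of the alternatives of Lemma~\ref{lem:proper}.
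Call $\xi_i$ \emph{convergent} or \emph{divergent} accordingly.
If all variables occurring in $w$ are convergent, then $f=w(g_{x_1},\dots,g_{x_r})\in G$.

Otherwise write $w=w_2\,\xi_i^{\epsilon}\,w_1$, where $\epsilon=\pm1$, the variable $\xi_i$ is divergent, and $w_2$ contains only convergent variables.
Choose $u$ with $\tau_{x_i^k}(u)\to\infty$.
Put $u'=u$ if $\epsilon=1$, and $u'=b_{x_i}(u)$ if $\epsilon=-1$.
In both cases $g_{x_i^k}^{\epsilon}(u')\to\infty$.
Let $\gamma_k$ be the path that computes a value of $f_k$ and is at $u'$ after applying $w_1$.
By \eqref{eq:escape}, applied to the values of $w_2$, the terminal points of the $\gamma_k$ tend to infinity.
By \eqref{eq:escape}, applied to $(f_k)_k$, so do their initial points.

For large $k$, both endpoints of $\gamma_k$ thus have level greater than $M$ and greater than $\lv(u')$.
By the definition of $Y(w,p,M)$, the path $\gamma_k$ avoids the levels below $N(p,L)$.
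Since it passes through $u'$, this contradicts Lemma~\ref{lem:valley}(b).
\end{proof}

\section{Density ideals}\label{sec:density}

For an infinite set $y=\{y_0<y_1<\cdots\}$, let
\[
\pr(y)=\set{(y_{2k},y_{2k+1})}{k\in\omega}.
\]
The following lemma extends the argument of \cite[Section~3]{HLZ} to countably many families of bounded overlap.

\begin{lemma}\label{lem:pairs}
Let $\CA$ be an analytic subset of a Polish space.
For each $m\in\omega$, let $E_m$ be a Borel map from that space to the subsets of $\set{(i,j)\in\omega^2}{i<j}$.
Assume the following for every $m$:
\begin{enumerate}[label=\textup{(E\arabic*)},ref=E\arabic*]
\item\label{E1} there is $r$ such that $\bigcap_{A\in F}E_m(A)$ is finite for every $r$-element set $F\subseteq\CA$;
\item\label{E2} for each $A\in\CA$, the set $\set{j}{(i,j)\in E_m(A)}$ is finite for all but finitely many $i$.
\end{enumerate}
Then there is an infinite set $x$ such that $\pr(y)\not\subseteq E_m(A)$ for all $y\in[x]^\omega$, $m\in\omega$ and $A\in\CA$.

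In $\mathsf{ZF}+\mathsf{DC}$, if every subset of $[\omega]^\omega$ is Ramsey, then $\CA$ need not be analytic.
\end{lemma}

\begin{proof}
Consider the analytic sets
\[
X_m=\set{y\in[\omega]^\omega}{(\exists A\in\CA)\ \pr(y)\subseteq E_m(A)}.
\]
We first show that no infinite $x$ satisfies $[x]^\omega\subseteq X_m$.
For $y\in[x]^\omega$, put
\[
F(y)=\set{A\in\CA}{\pr(y)\setminus E_m(A)\text{ is finite}}.
\]
By \eqref{E1}, these sets have bounded finite size.
Choose $y\in[x]^\omega$ for which $\abs{F(y)}$ is largest.
By \eqref{E2}, there is $y'\in[x]^\omega$ whose consecutive pairs alternately belong to $\pr(y)$ and lie outside $\bigcup_{A\in F(y)}E_m(A)$.
Let $y''$ be the union of the pairs of the first kind.
Then $F(y'')\supseteq F(y)$, so $F(y'')=F(y)$ by the choice of $y$.
Any $A\in\CA$ with $\pr(y')\subseteq E_m(A)$ would belong to $F(y'')$, and hence to $F(y)$.
The pairs of the second kind rule this out, so $y'\notin X_m$.

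Silver's theorem now gives infinite sets $x^0\supseteq x^1\supseteq\cdots$ with $[x^m]^\omega\cap X_m=\varnothing$.
Let $x$ be an infinite set almost contained in each $x^m$.
If $y\in[x]^\omega\cap X_m$, then deleting finitely many initial pairs from $y$ gives an element of $[x^m]^\omega\cap X_m$, which is impossible.

Analyticity was used only to apply Silver's theorem.
If all sets are Ramsey, then the same conclusion is available inside each infinite set, by transferring along its increasing enumeration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm:density}]
Let $\CI$ be given by measures $\mu_n$ on disjoint finite sets $\Delta_n$.
Lowering all point masses greater than $1$ to $1$ does not change $\CI$, so we assume that there are none.
Suppose that $\CA$ is an uncountable $\CI$-MAD family, and that $\CA$ is analytic or all sets are Ramsey.

There are $\epsilon\in(0,1)$ and distinct sets $A_i\in\CA$, $i\in\omega$, with $\limsup_n\mu_n(A_i)>\epsilon$.
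For $i<j$, choose pairwise distinct integers $n(i,j)$ and sets
\[
B_{ij}\subseteq A_i\cap\Delta_{n(i,j)}
\quad\text{with}\quad
\epsilon<\mu_{n(i,j)}(B_{ij})\leq2.
\]
Define
\[
E_m(A)=\set{(i,j)}{\mu_{n(i,j)}(A\cap B_{ij})>1/(m+1)}.
\]
If $A\in\CA$ and $A\neq A_i$, then $A\cap A_i\in\CI$, so $(i,j)\in E_m(A)$ for only finitely many $j$.
This gives \eqref{E2}.

For \eqref{E1}, let $F\subseteq\CA$ have $2m+3$ elements, and let $(i,j)\in\bigcap_{A\in F}E_m(A)$.
Inclusion--exclusion inside $B_{ij}$ gives
\[
\sum_{\{A,A'\}\in[F]^2}\mu_{n(i,j)}(A\cap A')
\ \geq\ \frac{2m+3}{m+1}-2\ =\ \frac1{m+1}.
\]
Each $A\cap A'$ belongs to $\CI$, and the integers $n(i,j)$ are distinct.
So only finitely many pairs $(i,j)$ satisfy this inequality.

Take $x$ from Lemma~\ref{lem:pairs}, and let
\[
B=\bigcup_{(i,j)\in\pr(x)}B_{ij}.
\]
This set is $\CI$-positive, so $A\cap B$ is $\CI$-positive for some $A\in\CA$.
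For some $m$, infinitely many pairs in $\pr(x)$ then belong to $E_m(A)$.
Their union is a set $y\in[x]^\omega$ with $\pr(y)\subseteq E_m(A)$, contrary to the choice of $x$.
\end{proof}

\section{Sets of dimension zero}\label{sec:dimension}

In this section, $\Delta_n=[2^n,2^{n+1})$ and
\[
\dim A=\limsup_n\frac{\log_2(1+\abs{A\cap\Delta_n})}{n},
\]
so that $\CD=\set{A}{\dim A=0}$.
We first construct colorings of the finite sets $\Delta_n$, and then use them as codes.

\subsection{A coloring lemma}
We use Chernoff's bounds in the following form; see \cite[Section~2.1]{JLR}.
If $Y$ is a binomial random variable and $a\geq\mathbb{E}Y$, then
\[
\mathbb{P}(Y<\mathbb{E}Y/2)\leq e^{-\mathbb{E}Y/8},\qquad
\mathbb{P}(Y>2a)\leq e^{-a/3}.
\]

\begin{lemma}\label{lem:hash}
Let $0<\gamma<1$ and $d=\lceil5/\gamma\rceil$.
Let $\Omega$ be a set of sufficiently large finite size $N$, and put $q=N^\gamma$.
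There are sets $H_\xi\subseteq\Omega$, $\xi<N^3$, such that:
\begin{enumerate}[label=\textup{(H\arabic*)},ref=H\arabic*]
\item\label{H1} for any $d$ distinct indices, the corresponding sets have fewer than $d$ common points;
\item\label{H2} if $S\subseteq\Omega$ and $\abs{S}\geq q^3$, then all but at most $2N$ indices $\xi$ satisfy
\[
\abs{S\cap H_\xi}\geq\frac{\abs{S}}{2q},
\qquad
\abs{S\cap H_\xi\cap H_\zeta}\leq\frac2q\max\Bigl\{\abs{S\cap H_\zeta},\frac{\abs{S}}{q}\Bigr\}
\quad(\forall\zeta\neq\xi).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put each point into each $H_\xi$ independently with probability $1/q$.
Then \eqref{H1} fails with probability at most $N^dN^{3d}q^{-d^2}\leq N^{-d}$.

Fix $S$ with $\abs{S}\geq q^3$, and reveal the sets $H_\xi$ in increasing order of $\xi$.
Call $\xi$ \emph{bad} if the first inequality in \eqref{H2} fails, or if the second fails for some $\zeta<\xi$.
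Condition on the earlier sets and apply Chernoff's bounds, using $\abs{S}/q^2\geq q$.
The conditional probability that $\xi$ is bad is at most $N^3e^{-q/8}$.
Hence the probability that at least $N$ indices are bad is at most
\[
(N^3)^N(N^3e^{-q/8})^N=(N^6e^{-q/8})^N.
\]
Revealing the sets in decreasing order gives the same bound with $\zeta>\xi$ in place of $\zeta<\xi$.
There are at most $2^N$ sets $S$, so \eqref{H2} fails with probability at most $2(2N^6e^{-q/8})^N$.
Both failure probabilities tend to $0$.
\end{proof}

The next proof passes to a spread subset, a device familiar from work on sunflowers \cite{ALWZ}.

\begin{lemma}\label{lem:coloring}
For every $\epsilon\in(0,1]$ there are $\delta>0$, $\theta\in(0,1)$, and colorings $c_n\colon[\Delta_n]^n\to\{0,1\}^n$ such that:
\begin{enumerate}[label=\textup{(C\arabic*)},ref=C\arabic*]
\item\label{C1} for each $\eta\in(0,1]$ and all large $n$, every $S\subseteq\Delta_n$ with $\abs{S}\geq2^{\eta n}$ has a $c_n$-homogeneous subset of size at least $2^{\theta\eta n}$;
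\item\label{C2} for all large $n$, every $S\subseteq\Delta_n$ with $\abs{S}\geq2^{\epsilon n}$ has, for each $s\in\{0,1\}^n$, a $c_n$-homogeneous subset of color $s$ and of size at least $2^{\delta n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only large $n$ matter.
Put $N=2^n$ and $\gamma=\epsilon/6$, and take $d$, $q$ and $(H_\xi)_\xi$ from Lemma~\ref{lem:hash} for $\Omega=\Delta_n$.
Regard $\{0,1\}^n$ as a group under addition modulo $2$.
Give each index $\xi$ a label $\chi(\xi)\in\{0,1\}^n$, using each label exactly $N^2$ times.
For nonempty $X\subseteq\Delta_n$, define
\[
\Lambda(X)=\set{\xi}{X\subseteq H_\xi},\qquad
c(X)=\sum_{\xi\in\Lambda(X)}\chi(\xi).
\]
Let $c_n$ be the restriction of $c$ to sets of size $n$.
Call $X$ \emph{$\beta$-spread} if $\abs{X\cap H_\zeta}\leq N^{-\beta}\abs{X}$ for all $\zeta\notin\Lambda(X)$.
The following two claims hold for all large $n$, once $\eta$ and $\beta$ are fixed.

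\medskip
\noindent\textbf{Claim 1.} If $\abs{S}\geq N^\eta$, then $S$ has an $\eta/(2d)$-spread subset of size at least $N^{\eta/2}$.

Start with $S$.
As long as the current set is not $\eta/(2d)$-spread, intersect it with a set $H_\zeta$ that witnesses this.
Each step uses a new index and keeps more than a fraction $N^{-\eta/(2d)}$ of the points.
After $d$ steps, at least $N^{\eta/2}\geq d$ points would remain, contradicting \eqref{H1}.
So the process stops earlier, with a set of the required size.

\medskip
\noindent\textbf{Claim 2.} If $X$ is $\beta$-spread and $\abs{X}\geq N^{\beta/2}$, then $X$ has a $c_n$-homogeneous subset of color $c(X)$ and of size at least $N^{\beta/2}$.

Let $Y$ be a uniformly random subset of $X$ of size $k=\lceil N^{\beta/2}\rceil$.
For $\zeta\notin\Lambda(X)$,
\[
\mathbb{P}(\abs{Y\cap H_\zeta}\geq n)\leq\binom{k}{n}N^{-\beta n}\leq(2N^{-\beta/2})^n.
\]
There are $N^3=8^n$ indices, and $16N^{-\beta/2}<1$ for large $n$.
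Hence some $Y$ meets every such $H_\zeta$ in fewer than $n$ points.
Every $n$-element set $Y'\subseteq Y$ then has $\Lambda(Y')=\Lambda(X)$, and so $c_n(Y')=c(X)$.

\medskip
The two claims give \eqref{C1} with $\theta=1/(4d)$.

For \eqref{C2}, put $\beta=\epsilon/(2d)$, and note that $\beta\leq\gamma$.
Claim~1 gives a $\beta$-spread set $X\subseteq S$ with $\abs{X}\geq N^{\epsilon/2}=q^3$.
By \eqref{H1}, $\abs{\Lambda(X)}<d$.
Since $N^2>2N+d$, there is an index $\xi\notin\Lambda(X)$ with $\chi(\xi)=s-c(X)$ that satisfies the inequalities in \eqref{H2} for $X$.
Let $X'=X\cap H_\xi$, so that $\abs{X'}\geq\abs{X}/(2q)\geq N^{\beta/4}$.
For $\zeta\notin\Lambda(X)\cup\{\xi\}$,
\[
\abs{X'\cap H_\zeta}\leq\frac2qN^{-\beta}\abs{X}\leq4N^{-\beta}\abs{X'}\leq N^{-\beta/2}\abs{X'}.
\]
It follows that $\Lambda(X')=\Lambda(X)\cup\{\xi\}$, that $c(X')=s$, and that $X'$ is $\beta/2$-spread.
Claim~2 now gives \eqref{C2} with $\delta=\beta/4$.
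\end{proof}

\subsection{The Borel family}

\begin{proof}[Proof of Theorem~\ref{mthm:dimension}]
For $k\geq1$, recursively apply Lemma~\ref{lem:coloring} to
\[
\epsilon_k=2^{-k}\theta_1\cdots\theta_{k-1},
\]
obtaining $\delta_k$, $\theta_k$ and colorings $(c^k_n)_n$.
The \emph{rank} of a $\CD$-positive set $B$ is the least $k\geq1$ with $\dim B>2^{-k}$.

Let $B$ have rank $k$.
There are infinitely many $n$ with $\abs{B\cap\Delta_n}\geq2^{2^{-k}n}$.
For such $n$, when $n$ is large enough, apply \eqref{C1} successively to $c_n^1,\dots,c_n^{k-1}$, and then apply \eqref{C2} to $c_n^k$.
This gives a set $R_n(B)\subseteq B\cap\Delta_n$ such that:
\begin{itemize}
\item $\abs{R_n(B)}\geq2^{\delta_kn}\geq n$;
\item $R_n(B)$ is homogeneous for each of $c_n^1,\dots,c_n^k$;
\item its $c_n^k$-color is the first $n$ digits $B\res n$ of the characteristic function of $B$.
\end{itemize}
Choose an infinite set $Z(B)$ of these $n$ along which, for each $j\leq k$, the $c_n^j$-colors of $R_n(B)$ converge to a point $y_j(B)\in2^\omega$.
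Here finite strings are padded with zeros.
In particular, $y_k(B)=B$.
Put
\[
R(B)=\bigcup_{n\in Z(B)}R_n(B).
\]
This is a $\CD$-positive subset of $B$, and the maps $R$ and $y_j$ are Borel.

Suppose that $A$ has rank $j$ and $B$ has rank $k\geq j$.
We claim that
\begin{equation}\label{eq:decode}
R(A)\cap R(B)\notin\CD\quad\implies\quad A=y_j(B).
\end{equation}
Indeed, if the intersection is positive, then $\abs{R_n(A)\cap R_n(B)}\geq n$ for infinitely many $n\in Z(A)\cap Z(B)$.
For these $n$, the two sets have the same $c_n^j$-color, namely $A\res n$.
Letting $n\to\infty$ gives $y_j(B)=A$.

Define sets $T_k$ by recursion on $k\geq1$.
Let $T_k$ consist of those $B$ of rank $k$ for which
\[
(\forall j<k)\ \bigl(y_j(B)\in T_j\ \implies\ R(B)\cap R(y_j(B))\in\CD\bigr).
\]
Each $T_k$ is Borel, by induction.
Put $T=\bigcup_kT_k$ and $\CA=R[T]$.

Let $A\in T_j$ and $B\in T_k$ be distinct, with $j\leq k$.
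If $R(A)\cap R(B)\notin\CD$, then $A=y_j(B)$ by \eqref{eq:decode}.
For $j=k$ this says that $A=B$, and for $j<k$ it contradicts $B\in T_k$.
Hence $R(A)\cap R(B)\in\CD$.
In particular, $R$ is injective on $T$, so $\CA$ is Borel.
It has size continuum, since $T_1$ contains every set of dimension greater than $1/2$.

Finally, let $B$ be $\CD$-positive.
If $B\in T$, then $B$ contains the member $R(B)$ of $\CA$.
If $B\notin T$, then its subset $R(B)$ has positive intersection with $R(y_j(B))\in\CA$ for some $j$.
Thus $\CA$ is a $\CD$-MAD family.
\end{proof}

\section{Applications}\label{sec:applications}

The group in Theorem~\ref{mthm:group} depends only on a partition of $\omega$, so one group can serve many ideals.

\begin{cor}\label{cor:countably}
Let $(\CI_n)_n$ be ideals, each of which is analytic or coanalytic, or more generally has the Baire property.
There is an $F_\sigma$ cofinitary group that is a maximal $\CI_n$-cofinitary group for every $n$.
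\end{cor}

\begin{proof}
Take an interval partition for each $\CI_n$ from Theorem~\ref{thm:JNT}.
Choose an interval partition whose $k$th interval contains an interval from each of the first $k$ of them.
It satisfies Theorem~\ref{thm:JNT} for every $\CI_n$, so the proof of Theorem~\ref{mthm:group} applies to all these ideals with the same group.
\end{proof}

The corollary does not extend to the class of all $F_\sigma$ ideals.

\begin{prop}\label{prop:no-universal}
For every analytic cofinitary group $G$, there is an $F_\sigma$ ideal $\CI$ such that $G$ is not a maximal $\CI$-cofinitary group.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:pairs} with $\CA=G$ and $E_m(g)=\set{(i,g(i))}{i<g(i)}$ for all $m$.
Condition \eqref{E1} holds with $r=2$ because $G$ is cofinitary, and \eqref{E2} is clear.
We obtain an infinite set $A$ such that no $g\in G$ sends infinitely many elements of $A$ to larger elements of $A$.
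Considering both $g$ and $g^{-1}$, we see that $g[A]\cap A$ is finite for every nonidentity $g\in G$.

Split $A$ into infinite sets $A_{-1}$, $A_0$ and $A_1$, and let $\CI=\set{X}{X\cap A_0\text{ is finite}}$.
Choose $h\in S_\infty$ that maps $\omega\setminus A_{-1}$ onto $A_1$ and maps $A_{-1}$ onto $\omega\setminus A_1$.
Then $h^\epsilon$ maps $\omega\setminus A_{-\epsilon}$ into $A_\epsilon$ for $\epsilon=\pm1$.
Also $h\notin G$, since $h[A_0]\subseteq A_1$.

Every element of $\langle G,h\rangle\setminus G$ has the form
\[
g_kh^{\epsilon_k}\cdots g_1h^{\epsilon_1}g_0,
\]
where $k\geq1$, each $g_j$ is in $G$, and $g_j\neq1$ whenever $0<j<k$ and $\epsilon_{j+1}=-\epsilon_j$.
Apply this word to a point of $A_0$.
Apart from finitely many starting points, induction on $j$ shows that the image lies outside $A_{-\epsilon_j}$ just before $h^{\epsilon_j}$ is applied, and in $A_{\epsilon_j}$ just after.
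The final image is then outside $A_0$.
Thus the element fixes only finitely many points of $A_0$, and $\langle G,h\rangle$ is $\CI$-cofinitary.
\end{proof}

The proofs of Theorems~\ref{mthm:group}--\ref{mthm:dimension} use no more choice than $\mathsf{DC}$.
In Solovay's model, $\mathsf{DC}$ holds, every set of reals has the Baire property \cite{So1970}, and every subset of $[\omega]^\omega$ is Ramsey \cite{M1977}.
We conclude the following.

\begin{cor}
In Solovay's model:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every ideal $\CI$ admits an $F_\sigma$ maximal $\CI$-cofinitary group;
\item every $\CZ_0$-MAD family is countable;
\item there is a $\CD$-MAD family of size continuum.
\end{enumerate}
\end{cor}

\end{document}
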